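\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{\textsc{Modular Products from\\ Hecke Operators and Symmetry}}
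\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duncan, Harvey and Rayhaun attach to each rational module of weight one-half for a finite group a module of weight zero, whose McKay--Thompson series are infinite products. They deduce the modularity of these products from Borcherds' general theorem on singular theta lifts. We give a short proof that assumes no theorem on Borcherds products. Up to a classical factor, each product is the restriction to the diagonal of a symmetric series in two variables built from Hecke operators, and linear algebra shows that this series is a rational function on a product of modular curves. We also show that the original statement needs two corrections, and determine exactly when its products are holomorphic.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:int}

The main theorem of \cite{DHR22} converts moonshine in weight one-half into moonshine in weight zero. Its input is a virtual graded module $W$ for a finite group $G$, whose McKay--Thompson series $F_g$ are vector-valued modular forms of weight $\frac12$ with integer coefficients $C_g(D,r)$. Its output is a virtual graded $G$-module whose McKay--Thompson series $T_g$ are the quotients of
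\begin{equation*}
\Psi_g(\tau)=q^{-H}\exp\Big(-\sum_{r>0}\sum_{a>0}C_{g^a}(r^2,r)\frac{q^{ra}}{a}\Big)
\end{equation*}
by certain eta products. The existence of this module is formal, and the substance of the theorem is that the $T_g$ are modular of weight $0$. In this work we prove that from textbook facts about modular functions.

\subsection{Products}\label{sec:int-pro}

For trivial $G$ and index $1$ the modularity of $\Psi_g$ is due to Borcherds \cite{Bor95}. Zagier \cite{Zag02} found a second proof, which starts from the restriction of the modular polynomials to the diagonal, and Kim \cite{Kim04} extended it to some other levels of genus zero. For general index and level, the proofs known to us go through the singular theta lift \cite{HM96,Bor98}.

In particular, the argument of \cite{DHR22} assembles the $F_{g^a}$ into a modular form for a lattice of signature $(2,1)$ and applies Theorem 13.3 of \cite{Bor98}. It thereby depends on the analysis of the singularities and the Fourier expansion of a regularized integral on a Grassmannian, and on the separate theorem that the resulting multiplier has finite order \cite{Bor00}. The weight is then computed by two lemmas on Frame shapes under power maps. None of these results is needed here.

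\subsection{Symmetry}\label{sec:int-sym}

Our proof of modularity has three steps.
\begin{enumerate}
\item We multiply the components of the $F_{g^a}$ by the theta coefficients of a weak Jacobi form $\phi$ of weight $0$. This gives modular functions. The exponential of their Hecke transforms is an infinite product in $p=e^{2\pi i\sigma}$ and $q=e^{2\pi i\tau}$, whose coefficients as a series in $p$ are modular functions of $\tau$.
\item After a small adjustment the product is symmetric in $\sigma$ and $\tau$. Once we clear denominators, its coefficients lie in a finite-dimensional space, so it is a finite sum $\sum z_i(\sigma)h_i(\tau)$ with the $h_i$ modular. By symmetry the $z_i$ are modular too.
\item We set $\sigma=\tau$. Since $\phi(\tau,0)$ is constant, we recover a power of $\Psi_g$, up to Siegel and eta functions.
\end{enumerate}
Analytic continuation, the transformation law and the finite order of the multiplier all come from the second step. The argument yields a finite formula for $H$, and an integral appears only when we compare that formula with the definition of $H$.

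Several of the ingredients are old. Exponentials of Hecke operators are combined with symmetry in the proof of the product formula for $j(\sigma)-j(\tau)$ (see \S~7 of \cite{Bor92}), and in \cite{Bor95,GN98}. They appear at higher level in \cite{Car12,Kud14}, where modularity in both variables is obtained from the theta lift. Step 2 is an elementary relative of the automatic convergence of symmetric formal Fourier--Jacobi series \cite{BWR15}. Step 3 is a quasi-pullback (cf.\ \cite{Ma19} and \S~8 of \cite{Bor98}), and Jacobi forms with $\phi(\tau,0)=1$ serve as left units in \cite{Ma20}. The functions $\hat F$ and $\check F$ below are taken from \cite{Car12,DHR22}, and the module from \cite{DHR22}. Our evaluation of $H$ follows the method of \S~10 of \cite{Bor98}, which is put to similar use in \cite{LS22}. What we believe to be new is the proof of modularity, for arbitrary index and level, by Steps 1--3.

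\subsection{Corrections}\label{sec:int-cor}

The main theorem of \cite{DHR22} is not quite true as printed. First, it asserts that the $T_g$ are always holomorphic on the upper half-plane, whereas they can have poles and even branch points. Second, $H$ arises in op.\ cit.\ as a regularized integral, and is then rewritten as a sum of class numbers that is not correct for every index. We give counterexamples in \S~\ref{sec:out-exa}.

We therefore define $H$ by the integral. With no additional hypothesis on $W$ we prove that a power of $T_g$ is a modular function, we find its order at every point, and we deduce the printed conclusion in every case in which it is true (see Remark \ref{rmk:full}).

\subsection{Overview}

We list our notation in \S~\ref{sec:not}, and state the classical facts that we use in \S~\ref{sec:pre}. The theorem is formulated in \S~\ref{sec:res-for}. Step 1 occupies \S\S~\ref{sec:res-pai}--\ref{sec:res-lif}, and Steps 2 and 3 occupy \S~\ref{sec:res-ctn} and \S~\ref{sec:res-res}. We identify $H$ in \S~\ref{sec:res-nor}, and complete the proof in \S~\ref{sec:res-con}. In \S~\ref{sec:out} we present the counterexamples and comment on the level.

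\section{Notation}\label{sec:not}

\begin{small}
\begin{list}{}{\itemsep -2pt \labelwidth 16ex \leftmargin 18ex}
\item[{$[q^\nu]f$}] The coefficient of $q^\nu$ in $f$.
\item[$\cA_M$] The weakly holomorphic modular functions for $\Gamma(M)$. See \S~\ref{sec:pre-fun}.
\item[$B_2$] The Bernoulli polynomial $B_2(t)=t^2-t+\frac16$.
\item[$c_a(r,s)$] A coefficient of $F_{g^a,r}\xi_s$. We write $c$ for $c_0$. See (\ref{eqn:P}).
\item[$\ex(\,\cdot\,)$] The function $\ex(z)=e^{2\pi iz}$.
\item[$f_A$] A modular function indexed by an integer matrix $A$. See (\ref{eqn:fA}).
\item[$K$] A sufficiently divisible positive integer.
\item[$\mu(u,w)$] An exponent of the two-variable product. See (\ref{eqn:mu}).
\item[$p,q,x,y$] Shorthands for $\ex(\sigma)$, $\ex(\tau)$, $\ex(\frac{\sigma}{4m})$, $\ex(\frac{\tau}{4m})$, where $\sigma$ and $\tau$ lie in the upper half-plane $\HH$.
\item[$\tau_1,\tau_2$] The real and imaginary parts of $\tau$.
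\item[$\xi_s$] A theta coefficient of a weak Jacobi form. See \S~\ref{sec:pre-wei}.
\end{list}
\end{small}

\section{Preliminaries}\label{sec:pre}

We recall the forms of weight $\pm\frac12$ that we need in \S~\ref{sec:pre-wei}, three facts about modular functions in \S~\ref{sec:pre-fun}, and Frame shapes in \S~\ref{sec:pre-fra}.

\subsection{Weil Representations}\label{sec:pre-wei}

Fix a positive integer $m$. The Weil representation of index $m$ defines a right action $F\mapsto F|\gamma$ of $\SL_2(\ZZ)$, of weight $\frac12$, on vectors $F=(F_r)_{r\bmod 2m}$ of holomorphic functions on $\HH$. For $T=\sm1101$ and $S=\sm0{-1}10$ it is given by
\begin{equation}\label{eqn:weil}
F_r(\tau+1)=\ex(\tfrac{r^2}{4m})(F|T)_r(\tau),\qquad
F_r(-\tfrac1\tau)=\frac{\sqrt{\tau/i}}{\sqrt{2m}}\sum_{r'\bmod 2m}\ex(-\tfrac{rr'}{2m})(F|S)_{r'}(\tau).
\end{equation}
We call $F$ weakly holomorphic of level $N$ if it is fixed by $\Gamma_0(N)$ and every $F|\gamma$ grows at most exponentially as $\tau_2\to\infty$. Invariance under $S^2$ then gives $F_{-r}=F_r$. An example of level $1$ is $\theta_m^0=(\theta_{m,r}(\tau,0))$, where $\theta_{m,r}(\tau,z):=\sum_{s\equiv r\bmod 2m}q^{s^2/4m}\ex(sz)$.

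Let $\phi_{0,1}$ be the weak Jacobi form of weight $0$ and index $1$ of Theorem 9.3 in \cite{EZ85}. It has integer coefficients and is even in $z$, and $\phi_{0,1}(\tau,0)=12$. For a positive integer $K$, consider the theta decomposition
\[
K\Big(\frac{\phi_{0,1}(\tau,z)}{12}\Big)^m=\sum_{s\bmod 2m}\xi_s(\tau)\theta_{m,s}(\tau,z).
\]
The $\xi_s=\xi_{-s}$ are holomorphic on $\HH$, and are Laurent series in $q^{1/4m}$ with rational coefficients. By \S~5 of op.\ cit.\ they satisfy
\begin{equation}\label{eqn:xi}
\xi_s(\tau+1)=\ex(-\tfrac{s^2}{4m})\xi_s(\tau),\qquad
\xi_s(-\tfrac1\tau)=\frac{1}{\sqrt{2m}\sqrt{\tau/i}}\sum_{s'\bmod 2m}\ex(\tfrac{ss'}{2m})\xi_{s'}(\tau).
\end{equation}
Setting $z=0$ gives $\sum_{s\in\ZZ}\xi_sq^{s^2/4m}=K$. So for any Laurent series $f$ in a root of $q$ we have
\begin{equation}\label{eqn:collapse}
\sum_{s\in\ZZ}\,[q^{\nu-s^2/4m}](f\xi_s)=K\,[q^\nu]f,
\end{equation}
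with only finitely many non-zero terms on the left.

\subsection{Modular Functions}\label{sec:pre-fun}

Let $\cA_M$ be the ring of $\Gamma(M)$-invariant holomorphic functions on $\HH$ that are meromorphic at the cusps. Thus $\cA_1=\CC[j]$. The following facts are classical.
\begin{enumerate}
\item[(F1)] The elements of $\cA_M$ with poles of order at most a given bound at all cusps form a finite-dimensional space. Each $f\in\cA_M$ is $O(e^{C(\tau_2+1/\tau_2)})$ for some $C$, and so $[q^\nu]f=O(e^{C'\sqrt\nu})$ for some $C'$.
\item[(F2)] The group $\GL_2(\ZZ/M\ZZ)$ acts from the right on the field of modular functions for $\Gamma(M)$ with Fourier coefficients in $\QQ(\ex(\frac1M))$. Here $\gamma\in\SL_2(\ZZ)$ acts by $f\mapsto f\circ\gamma$, and $\sm100n$ acts on the coefficients by $\ex(\frac1M)\mapsto\ex(\frac nM)$. (See Ch.~6, \S~3 of \cite{Lan87}.)
\item[(F3)] If $v:\ZZ/n\ZZ\to\QQ$ is even and $K$ is sufficiently divisible, then the $K$-th power of
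\[
q^{\beta}\prod_{r>0}(1-q^r)^{v(r)},\qquad \beta:=\frac n4\sum_{r=0}^{n-1}v(r)B_2(\tfrac rn),
\]
is a weakly holomorphic modular form of weight $\frac12Kv(0)$ for a congruence subgroup, with no zeros in $\HH$.
\end{enumerate}
By linearity in $v$, the last of these is just the modularity of $\eta(n\tau)$ and of the Siegel functions $g_{(r/n,0)}(n\tau)$ for $0<r<n$. (See Ch.~2, \S~1 of \cite{KL81}.)

\subsection{Frame Shapes}\label{sec:pre-fra}

Suppose that $c_a\in\QQ$ is defined for $a\in\ZZ$ and depends only on $\gcd(a,N)$. By M\"obius inversion there are unique $v_n\in\QQ$, for $n|N$, such that $c_a=\sum_{n|\gcd(a,N)}nv_n$. They depend linearly on the $c_a$, and we have
\begin{equation}\label{eqn:frame}
P(t):=\exp\Big(-\sum_{a>0}c_a\frac{t^a}{a}\Big)=\prod_{n|N}(1-t^n)^{v_n},\qquad \sum_{n|N}nv_n=c_0.
\end{equation}
If the $v_n$ are even integers then $P$ is a rational function, its order at $t=1$ is $\sum v_n$, and
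\begin{equation}\label{eqn:flip}
P(t)=t^{c_0}P(t^{-1}).
\end{equation}

\section{Results}\label{sec:res}

We state the theorem in \S~\ref{sec:res-for}, and prove it in \S\S~\ref{sec:res-pai}--\ref{sec:res-con}.

\subsection{Formulation}\label{sec:res-for}

Let $G$ be a finite group, and let $W=\bigoplus_{r\bmod 2m}\bigoplus_{D\equiv r^2\bmod 4m}W_{r,D/4m}$ be a virtual graded $G$-module. Set $C_g(D,r):=\tr(g|W_{r,D/4m})$ and $F_{g,r}:=\sum_DC_g(D,r)q^{D/4m}$. Following \cite{DHR22}, we call $W$ \emph{rational weakly holomorphic of weight $\frac12$ and index $m$} if the $C_g(D,r)$ are integers, and if for each $g$ there is a positive multiple $N$ of the order of $g$ such that $F_{g^n}$ is weakly holomorphic of level $N/n$ for all $n|N$. (We do not need the upper bound on $N$ imposed in op.\ cit.) Generators of the same cyclic group have Galois conjugate traces, so $F_{g^a}$ depends only on $\gcd(a,N)$.

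Write $\int^\reg$ for the limit as $Y\to\infty$ of the integral over the part $\tau_2\le Y$ of the standard fundamental domain $\cF$ of $\SL_2(\ZZ)$. With $e$ the identity of $G$, define
\begin{equation}\label{eqn:H}
H:=-\frac{\sqrt m}{8\pi}\int^\reg\sum_{r\bmod 2m}F_{e,r}\overline{\theta^0_{m,r}}\;\tau_2^{-3/2}\,d\tau_1d\tau_2.
\end{equation}
Let $v_n(g)$ be the exponents (\ref{eqn:frame}) for $c_a=C_{g^a}(0,0)$, and define
\begin{equation}\label{eqn:T}
\Psi_g:=q^{-H}\exp\Big(-\sum_{r,a>0}C_{g^a}(r^2,r)\frac{q^{ra}}a\Big),\qquad
\eta_g:=\prod_{n|N}\eta(n\tau)^{2v_n(g)},\qquad
T_g:=\frac{\Psi_g}{\eta_g}.
\end{equation}

To describe the zeros and poles of $T_g$, note that every integer row vector has the form $(0,a)\gamma$ with $\gamma\in\SL_2(\ZZ)$, and set
\begin{equation}\label{eqn:hatF}
\hat F_{(0,a)\gamma}:=F_{g^a}|\gamma,\qquad
\check F_{k,l}:=\frac1N\sum_{a\bmod N}\ex(-\tfrac{al}N)\hat F_{(k,a)}.
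\end{equation}
If $(0,a)\gamma\equiv(0,a')\gamma'\bmod N$, then $\gcd(a,N)=\gcd(a',N)=:n$ and $\gamma\gamma'^{-1}\in\Gamma_0(N/n)$. So $\hat F_\kappa$ is well defined, depends only on $\kappa$ modulo $N$, and satisfies $\hat F_\kappa|\gamma=\hat F_{\kappa\gamma}$. For $\tau_0\in\HH$ put
\begin{equation}\label{eqn:ord}
n_g(\tau_0):=\sum_{\substack{k,l,r\in\ZZ,\ k>0\\ mk\tau_0^2=r\tau_0+l/N}}[q^{r^2/4m+kl/N}]\,\check F_{k,l,r}.
\end{equation}
The triples $(k,l,r)$ that occur are proportional and the exponents are negative, so this is a finite sum of polar coefficients.

\begin{thm}\label{thm:main}
Let $W$ be a rational weakly holomorphic $G$-module of weight $\frac12$ and positive index $m$, and set $h:=H+\frac1{12}\dim W_{0,0}$.
\begin{enumerate}
\item There is a unique virtual graded $G$-module $V=\bigoplus_{n\in\ZZ}V_n$ such that $\sum_n\tr(g|V_n)q^{n-h}=T_g$ for all $g\in G$.
\item Each $T_g$ converges for large $\tau_2$. For some positive integer $K$, the power $T_g^K$ continues to a meromorphic modular function for a congruence subgroup, whose order at each $\tau_0\in\HH$ is $Kn_g(\tau_0)$.
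\item The function $T_g$ continues meromorphically (resp.\ holomorphically) to $\HH$ if and only if the $n_g(\tau_0)$ are all integers (resp.\ non-negative integers). It is then a meromorphic (resp.\ weakly holomorphic) modular form of weight $0$ for a subgroup of finite index in $\SL_2(\ZZ)$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:full}
The theorem of \S~4.1 of \cite{DHR22} asserts Item 1, and that every $T_g$ is weakly holomorphic of weight $0$. Item 3 gives this whenever the $T_g$ are holomorphic on $\HH$, which is plainly necessary. Also, no non-trivial power of $q$ is modular, so by Item 2 no exponent other than (\ref{eqn:H}) can make $T_g$ modular. Thus Theorem \ref{thm:main} contains every true instance of the printed statement.
\end{rmk}

\subsection{Pairing}\label{sec:res-pai}

Here we pass from weight $\frac12$ to weight $0$. Fix $g$ and $N$, and set $M:=4mN$. For an integer matrix $A$ with top row $(d,b)$ and bottom row $\kappa$, define
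\begin{equation}\label{eqn:fA}
f_A:=\sum_{r\bmod 2m}\ex\Big(\frac{b(2r-d)}{4m}\Big)\hat F_{\kappa,r}\,\xi_{d-r}.
\end{equation}
This depends only on $A$ modulo $M$. Write $A=(u\ z)$ in terms of its columns, and expand in the characters of $z$, so as to define
\begin{equation}\label{eqn:mu}
f_{(u\ z)}=\sum_{w\in(\frac1M\ZZ/\ZZ)^2}\ex(wz)\check f_{u,w},\qquad
\mu(u,w):=[q^{wu}]\check f_{u,w}.
\end{equation}
Here $w$ is a row vector, and $\mu(u,w)$ is defined for $u\in\ZZ^2$ and $w\in\frac1M\ZZ^2$. From (\ref{eqn:hatF}) and (\ref{eqn:fA}) we read off that
\begin{equation}\label{eqn:muexp}
\mu(u,w)=[q^{(r^2-s^2)/4m+kl/N}](\check F_{k,l,r}\,\xi_s)
\quad\text{for}\quad u=\binom{r+s}{k},\quad w=\Big(\frac{r-s}{4m},\frac lN\Big),
\end{equation}
where $k,l,r,s\in\ZZ$, and that $\mu(u,w)=0$ for all other $(u,w)$.

\begin{lem}\label{lem:f}
We have $f_A\circ\gamma=f_{A\gamma}$ for $\gamma\in\SL_2(\ZZ)$, and so $f_A\in\cA_M$. The $\mu(u,w)$ are rational numbers.
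\end{lem}

\begin{proof}
We check the first claim on generators, using (\ref{eqn:weil}) and (\ref{eqn:xi}). The substitution $\tau\mapsto\tau+1$ replaces $\kappa$ with $\kappa T$ and multiplies the $r$-th term of (\ref{eqn:fA}) by $\ex(\frac{d(2r-d)}{4m})$, so it gives $f_{AT}$. Next,
\[
f_A(-\tfrac1\tau)=\frac1{2m}\sum_{r,r',s'\bmod 2m}\ex\Big(\frac{b(2r-d)-2rr'+2(d-r)s'}{4m}\Big)\hat F_{\kappa S,r'}\,\xi_{s'}.
\]
The sum over $r$ forces $s'\equiv b-r'$ and leaves the phase $\ex(\frac{-d(2r'-b)}{4m})$. This gives $f_{AS}$, since $(d,b)S=(b,-d)$.

Now let $\delta=\sm100n$ with $n$ coprime to $M$. If $A$ has bottom row $(0,a)$ then $\hat F_\kappa=F_{g^a}=F_{g^{an}}$ has rational coefficients, so (\ref{eqn:fA}) shows that $\delta$ sends $f_A$ to $f_{A\delta}$ under the action (F2). Every integer matrix is $A\gamma$ for such an $A$, and $\gamma\delta\equiv\delta\gamma'\bmod M$ for some $\gamma'\in\SL_2(\ZZ)$, so the same holds for all matrices. That is, $\ex(\frac1M)\mapsto\ex(\frac nM)$ sends $f_{(u\ z)}$ to $f_{(u\ nz)}$. By (\ref{eqn:mu}) it therefore fixes each $\check f_{u,w}$.
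\end{proof}

Taking $\gamma=T$ and $\gamma=-1$ in the lemma, we see that the exponents of $q$ in $\check f_{u,w}$ lie in $wu+\ZZ$, and that $\mu(-u,-w)=\mu(u,w)$.

For $r,s\in\ZZ$ we now apply (\ref{eqn:frame}) to define
\begin{equation}\label{eqn:P}
\begin{gathered}
c_a(r,s):=[q^{(r^2-s^2)/4m}](F_{g^a,r}\,\xi_s),\\
P_{r,s}(t):=\exp\Big(-\sum_{a>0}c_a(r,s)\frac{t^a}a\Big)=\prod_{n|N}(1-t^n)^{v_n(r,s)},
\end{gathered}
\end{equation}
and we abbreviate $c_0$ to $c$. These quantities are even in $r$ and in $s$, and $P_{r,s}=1$ for all but finitely many pairs with $|s|>|r|$.

The $\mu(u,w)$ with $wu<0$ are polar coefficients of finitely many functions, so they take finitely many values. Like the $v_n(r,s)$, they are rational and proportional to $K$. From now on we take $K$ so divisible that
\begin{equation}\label{eqn:K}
\mu(u,w)\in\ZZ\ \text{ if } wu<0,\qquad v_n(r,s)\in2\ZZ\ \text{ if } |s|>|r|.
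\end{equation}

\subsection{Lifting}\label{sec:res-lif}

Recall that $x=p^{1/4m}$ and $y=q^{1/4m}$. Define a formal power series in $x$ by
\begin{equation}\label{eqn:E}
E(\sigma,\tau):=\exp\Big(-\sum_Af_A(A^{-1}\tau)\frac{x^{\det A}}{\det A}\Big),
\end{equation}
where $A$ runs over the integer matrices of positive determinant, modulo right multiplication by $\SL_2(\ZZ)$. The terms are well defined by Lemma \ref{lem:f}.

Let $\cO$ be the ring obtained by inverting $p$ and $q$ in the ring of convergent power series in $p^{1/n}$ and $q^{1/n}$, where $n$ is allowed to vary. By a \emph{polar binomial} we mean $1-\zeta p^{a/M}q^{-b/M}$, where $a$ and $b$ are positive integers and $\zeta^M=1$.

\begin{lem}\label{lem:E}
We have $E\in\cA_M[[x]]$. For $\gamma\in\SL_2(\ZZ)$ we have
\begin{equation}\label{eqn:Eprod}
E(\sigma,\gamma\tau)=\prod_{d>0}\ \prod_{w_1\in\frac1M\ZZ}\ \prod_{w_2\in\frac1M\ZZ/\ZZ}
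\big(1-x^d\ex(w_1\tau+w_2)\big)^{\mu\left(\gamma\binom d0,\,w\gamma^{-1}\right)},
\end{equation}
and this is a unit of $\cO$ times a finite product of integer powers of polar binomials.
\end{lem}

\begin{proof}
Substituting $\gamma A$ for $A$ shows that $E(\sigma,\gamma\tau)$ is given by (\ref{eqn:E}) with $f_{\gamma A}$ in place of $f_A$. This depends only on $\gamma$ modulo $M$, which proves the first claim.

Take the representatives $A=\sm db0a$ with $a,d>0$ and $0\le b<d$, and put $u=\binom d0$. Then
\[
f_{\gamma A}(A^{-1}\tau)=\sum_{w\in(\frac1M\ZZ/\ZZ)^2}\ex(w_1b+w_2a)\,\check f_{\gamma u,w\gamma^{-1}}\Big(\frac{a\tau-b}d\Big).
\]
The exponents $\nu$ of $\check f_{\gamma u,w\gamma^{-1}}$ lie in $dw_1+\ZZ$, and averaging over $b$ keeps just those with $\nu/d\in w_1+\ZZ$. Hence
\[
\frac1d\sum_{b=0}^{d-1}f_{\gamma A}(A^{-1}\tau)=\sum_{w_1\in\frac1M\ZZ}\ \sum_{w_2\in\frac1M\ZZ/\ZZ}\mu(\gamma u,w\gamma^{-1})\ex(w_1\tau+w_2)^a.
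\]
Multiplying by $x^{da}/a$ and summing over $a$ and $d$ gives (\ref{eqn:Eprod}).

The exponent in (\ref{eqn:Eprod}) is the coefficient of $q^{dw_1}$ in one of finitely many elements of $\cA_M$. So only finitely many factors with $w_1<0$ are non-trivial, and their exponents are integers by (\ref{eqn:K}). For $w_1\ge0$ the exponents are $O(e^{C(d+w_1)})$ by (F1), so these factors multiply to a convergent series with constant term $1$.
\end{proof}

For $\gamma=1$ we take $k=0$ in (\ref{eqn:muexp}) and use $\sum_l\ex(\frac{al}N)\check F_{0,l}=F_{g^a}$. Then (\ref{eqn:Eprod}) becomes
\begin{equation}\label{eqn:EP}
E(\sigma,\tau)=\prod_{r+s>0}P_{r,s}(x^{r+s}y^{r-s}).
\end{equation}

\subsection{Continuation}\label{sec:res-ctn}

The factors of (\ref{eqn:EP}) with $r=s$ do not involve $\tau$. We discard them and insert a power of $x$, by setting
\begin{equation}\label{eqn:Z}
Z(\sigma,\tau):=x^{-\alpha}\prod_{r>|s|}P_{r,s}(x^{r+s}y^{r-s})\prod_{s>|r|}P_{r,s}(x^{r+s}y^{r-s}),\qquad
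\alpha:=\sum_{s>|r|}s\,c(r,s)\in\ZZ.
\end{equation}
Thus $Z$ is $E$ times a unit of $\cO$ that depends only on $\sigma$.

\begin{lem}\label{lem:sym}
We have $Z(\tau,\sigma)=Z(\sigma,\tau)$ in the fraction field of $\cO$.
\end{lem}

\begin{proof}
The first product in (\ref{eqn:Z}) is symmetric because $P_{r,-s}=P_{r,s}$. The second is finite. By (\ref{eqn:flip}), exchanging $x$ and $y$ turns its $(r,s)$ factor into its $(-r,s)$ factor times $(x^{r-s}y^{r+s})^{c(r,s)}$. Since $c$ is even in $r$, these monomials multiply to $(y/x)^\alpha$, and $y^{-\alpha}(y/x)^\alpha=x^{-\alpha}$.
\end{proof}

The next proposition is the main step. By a \emph{graph} we mean a curve $\sigma=\lambda\tau$ in $\HH\times\HH$, with $\lambda\in\GL_2^+(\QQ)$.

\begin{pro}\label{pro:rat}
The series $Z$ is a quotient of two elements of $\cA_M\otimes\cA_M$. In particular it continues to a meromorphic function on $\HH\times\HH$. Its zeros and poles lie on graphs.
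\end{pro}

\begin{proof}
We first clear denominators. In $\cO$, a polar binomial $1-\zeta p^{a/M}q^{-b/M}$ divides $p^a-q^b$, which divides $j(a\sigma)-j(b\tau)$. This last function has finitely many images under the group generated by $\SL_2(\ZZ)\times\SL_2(\ZZ)$ and the exchange of variables. They all belong to $\cO$ and vanish only on graphs, and their product is a symmetric polynomial in $j(\sigma)$ and $j(\tau)$. There are finitely many $\gamma$ modulo $M$, so by Lemma \ref{lem:E} some product $B$ of such polynomials satisfies
\begin{equation}\label{eqn:B}
B(\sigma,\tau)\,Z(\sigma,\gamma\tau)^{\pm1}\in\cO\qquad\text{for all }\gamma\in\SL_2(\ZZ).
\end{equation}

Expand $BZ$ in powers of $p$. The coefficients belong to $\cA_M$, and (\ref{eqn:B}) bounds their poles at all cusps uniformly. By (F1) they span a finite-dimensional space. Choose a basis $h_1,\dots,h_n$ of this space in echelon form, so that $[q^{\nu_i}]h_{i'}=\delta_{ii'}$ for suitable exponents $\nu_i$. Then
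\[
BZ=\sum_{i=1}^nz_i(\sigma)h_i(\tau),\qquad z_i:=[q^{\nu_i}](BZ).
\]
But $BZ$ is symmetric by Lemma \ref{lem:sym}, so $z_i(\tau)=[p^{\nu_i}](BZ)$, and this belongs to $\cA_M$. Thus $BZ\in\cA_M\otimes\cA_M$. The same argument applies to $BZ^{-1}$, so $Z$ has no zeros or poles away from the zeros of $B$.
\end{proof}

\subsection{Restriction}\label{sec:res-res}

We now restrict $Z$ to the diagonal. Define rational numbers
\begin{equation}\label{eqn:H12}
H_1:=\frac12\sum_{s>|r|}(s+|r|)\,c(r,s),\qquad
H_2:=m\sum_{r=0}^{2m-1}c(r,r)B_2(\tfrac r{2m}).
\end{equation}
Until \S~\ref{sec:res-nor}, where we show that the two values agree, we take $H$ in (\ref{eqn:T}) to be $(H_1-H_2)/K$. This number depends on neither $g$ nor $K$.

\begin{pro}\label{pro:mod}
The series $T_g$ converges for large $\tau_2$. For $K$ sufficiently divisible, $T_g^K$ continues to a meromorphic modular function for a congruence subgroup.
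\end{pro}

\begin{proof}
Suppose that $\sum z_i(\sigma)h_i(\tau)\in\cA_M\otimes\cA_M$ vanishes to order exactly $n$ on the diagonal. Its leading Taylor coefficient $\frac1{n!}\sum z_i^{(n)}(\tau)h_i(\tau)$ is then a weakly holomorphic modular form of weight $2n$ for $\Gamma(M)$, because $\gamma\sigma-\gamma\tau=(\sigma-\tau)/((c\sigma+d)(c\tau+d))$ for $\gamma=\sm abcd$. So by Proposition \ref{pro:rat}, if $Z$ has order $\nu$ on the diagonal then its leading coefficient is a meromorphic modular form of weight $2\nu$.

We compute this coefficient from (\ref{eqn:Z}), for large imaginary parts. The factors $P_{0,s}((x/y)^s)$ contribute a non-zero constant, and show that $\nu=\sum_{s>0}\sum_nv_n(0,s)$. Every other factor restricts to $P_{r,s}(y^{2r})$. Replace $\tau$ with $2m\tau$, so that $y^2$ becomes $q$, and apply (\ref{eqn:flip}) to the factors with $r<0$. We find that
\begin{equation}\label{eqn:Q1}
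Q_1:=q^{-H_1}\prod_{r>0}\prod_{s\ne\pm r}P_{r,s}(q^r)
\end{equation}
is a meromorphic modular form of weight $\sum_{s\ne0}\sum_nv_n(0,s)$ for a congruence subgroup.

The missing factors are classical. Indeed $r\mapsto 2v_n(r,r)$ is even and has period $2m$. Applying (F3) to it, at $n\tau$ for each $n|N$, we see that
\begin{equation}\label{eqn:Q2}
Q_2:=q^{H_2}\prod_{r>0}P_{r,r}(q^r)^2
\end{equation}
is modular of weight $\sum_nv_n(0,0)$, with no zeros or poles in $\HH$, once $K$ is sufficiently divisible.

By (\ref{eqn:collapse}) we have $\sum_sc_a(r,s)=KC_{g^a}(r^2,r)$. For $r>0$ this says that $Q_1Q_2=\Psi_g^K$, so that $\Psi_g$ converges for large $\tau_2$. For $r=0$ it says that $\sum_sv_n(0,s)=Kv_n(g)$. So $\Psi_g^K$ has weight $K\sum_nv_n(g)$, which is the weight of $\eta_g^K$.
\end{proof}

\begin{lem}\label{lem:ord}
The order of $T_g^K$ at $\tau_0\in\HH$ is $Kn_g(\tau_0)$.
\end{lem}

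\begin{proof}
For $wu<0$ the function
\[
\ell_{u,w}(\sigma,\tau):=\frac{\sigma}{4m}(u_1-u_2\tau)+w_1\tau+w_2
\]
vanishes simply along a graph, and $\ell_{\gamma u,w\gamma^{-1}}(\sigma,\gamma\tau)$ has the same zeros as $\ell_{u,w}(\sigma,\tau)$. Given any graph $\sigma=\lambda\tau$, choose $\gamma\in\SL_2(\ZZ)$ so that $\lambda\gamma$ fixes $\infty$. The curve $\sigma=\lambda\gamma\tau$ then enters the region where (\ref{eqn:Eprod}) converges, and we read off from that product that the order of $Z$ along the graph is $\sum\mu(u,w)$. The sum is over the pairs $(u,w)$, taken up to sign, for which $wu<0$ and $\ell_{u,w}$ vanishes on the graph. By Proposition \ref{pro:rat}, therefore, $Z$ is locally a non-vanishing holomorphic function times the product of the $\ell_{u,w}^{\mu(u,w)}$ whose graphs pass through the point in question.

In the coordinates (\ref{eqn:muexp}) we have $\ell_{u,w}(2m\tau,2m\tau)=-mk\tau^2+r\tau+l/N$. This vanishes identically only if the graph is the diagonal, and such factors do not affect the order of $Q_1$. Otherwise, if it vanishes at $\tau_0$, then the zero is simple, we may choose the sign so that $k>0$, and $wu<0$ for every $s\in\ZZ$. Summing (\ref{eqn:muexp}) over $s$ by means of (\ref{eqn:collapse}), we find that $Q_1$ has order $Kn_g(\tau_0)$ at $\tau_0$. The functions $Q_2$ and $\eta_g$ have order $0$.
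\end{proof}

\subsection{Normalization}\label{sec:res-nor}

Modularity is now established. It remains to check that the exponent we have found is the one specified in (\ref{eqn:H}).

\begin{lem}\label{lem:H}
The limit in (\ref{eqn:H}) exists, and the number $H$ that it defines satisfies $KH=H_1-H_2$.
\end{lem}

\begin{proof}
Write $f_{d,b}$ for $f_A$ when $A=\sm db00$. For $t>0$, Poisson summation in $b$ gives
\begin{equation}\label{eqn:Theta}
\Theta_t:=\sum_{d,b\in\ZZ}f_{d,b}\,e^{-\pi t|d\tau+b|^2/4m\tau_2}
=\sqrt{\frac{4m\tau_2}t}\sum_{r,s\in\ZZ}F_{e,r}\,\xi_s\,q^{(s^2-r^2)/4m}e^{-\pi\rho^2\tau_2},
\end{equation}
where $\rho:=|t(r+s)+r-s|/\sqrt{4mt}$. The first expression is $\SL_2(\ZZ)$-invariant by Lemma \ref{lem:f}. The second shows, on replacing $s$ with $-s$, that $\Theta_{1/t}=t\Theta_t$. It also shows that $\Theta_1=K\sqrt{4m\tau_2}\sum_rF_{e,r}\overline{\theta^0_{m,r}}$. So $J(t):=\int^\reg\Theta_t\,\tau_2^{-2}d\tau_1d\tau_2$ satisfies
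\begin{equation}\label{eqn:J}
J(1/t)=tJ(t),\qquad J(1)=-16\pi KH.
\end{equation}

The part $\tau_2\le1$ of $\cF$ contributes a real analytic function to $J(t)$, and the rest contributes
\[
\sqrt{\frac{4m}t}\sum_{r,s}c(r,s)\int_1^\infty e^{-\pi\rho^2\tau_2}\tau_2^{-3/2}d\tau_2.
\]
By (F1) the terms with $|r|\ge|s|$ sum to a function holomorphic for $\Re(t)>0$. In particular the limit that defines $J(t)$ exists. In each of the finitely many other terms, the integral is $-2\pi\rho$ plus an entire function of $\rho^2$. Pairing $(r,s)$ with $(-r,-s)$, and using $|X|=2\max(0,X)-X$, we conclude that
\begin{equation}\label{eqn:wall}
J(t)+8\pi\sum_{s>|r|}c(r,s)\max\Big(0,\frac{s-r}t-(s+r)\Big)
\end{equation}
is real analytic for $t>0$.

For large $t$ the sum in (\ref{eqn:wall}) vanishes. The growth bound in (F1) then allows us to unfold the terms with $(d,b)\ne(0,0)$ in (\ref{eqn:Theta}) onto the strip $|\tau_1|\le\frac12$, and we obtain
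\[
J(t)=J_0+\sum_{b\ne0}[q^0]f_{0,b}\int_0^\infty e^{-\pi tb^2/4m\tau_2}\frac{d\tau_2}{\tau_2^2}
=J_0+\frac{4m}{\pi t}\sum_{r=0}^{2m-1}c(r,r)\sum_{b\ne0}\frac{\ex(\frac{br}{2m})}{b^2},
\]
where the constant $J_0$ comes from $(d,b)=(0,0)$. The inner sum is $2\pi^2B_2(\frac r{2m})$. So (\ref{eqn:wall}) equals $J_0+8\pi H_2/t$ for large $t$, and hence for all $t>0$. Now (\ref{eqn:J}) gives
\[
J_0=\lim_{t\to\infty}J(t)=\lim_{t\to0}tJ(t)=8\pi(H_2-\alpha).
\]
Setting $t=1$ we get $J(1)=16\pi H_2-8\pi\alpha-8\pi\sum_{s>|r|}|r|\,c(r,s)=16\pi(H_2-H_1)$, as required.
\end{proof}

\begin{eg}\label{eg:j}
Let $m=1$ and $F_{e,0}(4\tau)+F_{e,1}(4\tau)=q^{-3}-248q+26752q^4-\cdots$. For $K=12$ we have $\xi_0=10+\cdots$ and $\xi_1=q^{-1/4}-64q^{3/4}+\cdots$. The non-zero terms in (\ref{eqn:H12}) come from $c(\pm1,2)=10$ and $c(1,1)=-312$. So $H_1=30$, $H_2=26$ and $H=\frac13$. This agrees with the identity $\Psi_e=j^{1/3}$ of \cite{Bor95}.
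\end{eg}

\subsection{Construction}\label{sec:res-con}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a virtual $G$-module $U=U'-U''$, with $U'$ and $U''$ genuine modules, set
\[
\Lambda_{-t}(U):=\Big(\sum_{k\ge0}(-t)^k\Lambda^kU'\Big)\Big(\sum_{k\ge0}t^kS^kU''\Big),
\]
where $\Lambda^k$ and $S^k$ denote exterior and symmetric powers. Diagonalizing $g$ shows that its trace on this series is $\exp(-\sum_{a>0}\tr(g^a|U)t^a/a)$. Define $V$ by the identity
\begin{equation}
\sum_nV_nq^n:=\prod_{r>0}\Lambda_{-q^r}\big(W_{r,r^2/4m}-2W_{0,0}\big)
\end{equation}
of power series over the representation ring of $G$. By (\ref{eqn:frame}) the leading exponent of $\eta_g$ is $\frac1{12}\dim W_{0,0}$, and the trace of $g$ on this product is $q^hT_g$. A virtual module is determined by its character, so Item 1 holds.

Item 2 is Proposition \ref{pro:mod} together with Lemmas \ref{lem:ord} and \ref{lem:H}.

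Since $\HH$ is simply connected, $T_g^K$ has a meromorphic $K$-th root exactly when all its orders are divisible by $K$, and the root is holomorphic exactly when they are also non-negative. The congruence subgroup that fixes $T_g^K$ acts on such a root through a character of order dividing $K$, whose kernel has finite index. The root inherits meromorphy at the cusps from $T_g^K$. This proves Item 3.
\end{proof}

\section{Outlook}\label{sec:out}

We show in \S~\ref{sec:out-exa} that the corrections of \S~\ref{sec:int-cor} are necessary, and we discuss the level of $T_g$ in \S~\ref{sec:out-lev}.

\subsection{Counterexamples}\label{sec:out-exa}

\begin{eg}[Poles]
Let $G$ be trivial, and let $F_e$ be $-3$ times the form of Example \ref{eg:j}. Then $n_e(\ex(\frac13))=-3$, and indeed $T_e=1/j$.
\end{eg}

\begin{eg}[Branch points]
Let $G=\{e,g\}$, let $m=1$, and set $\psi:=\eta(2\tau)^{24}/\eta(\tau)^{24}$. Multiplying the coefficients of $\psi\theta_1^0$ by the trivial module minus the sign module, we obtain a rational weakly holomorphic $G$-module with $F_e=0$, $F_g=2\psi\theta_1^0$ and $N=2$. Since $\psi(-1/\tau)=2^{-12}q^{-1/2}+O(1)$, we have $\check F_{1,-1,0}=2^{-11}q^{-1/2}+O(1)$. Hence $n_g(i/\sqrt2)=2^{-11}$, and $T_g$ has a branch point, although $T_e=1$.
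\end{eg}

These examples do not conflict with Theorem 13.3 of \cite{Bor98}. That theorem claims only meromorphy, and it assumes that all components of $\check F$ have integral principal parts, which does not follow from the rationality of $W$.

\begin{eg}[Class numbers]
Let $G$ be trivial, let $m=6$, and set $F_{e,r}:=\theta^0_{6,r}-\theta^0_{6,5r}=\left(\frac{12}r\right)\eta$. This has level $1$, since $r\mapsto5r$ commutes with the action (\ref{eqn:weil}). The class number formula for $H$ in \S~4.4 of \cite{DHR22} involves only the $C_e(D,r)$ with $D\le0$, so it gives $0$. But
\[
T_e=q^{-H}\prod_{\gcd(r,6)=1}(1-q^r)=q^{-H-\frac1{12}}\,\frac{\eta(\tau)\eta(6\tau)}{\eta(2\tau)\eta(3\tau)},
\]
which is modular only for $H=-\frac1{12}$. The underlying obstruction is pointed out in \S~4 of \cite{BS17}: for general $m$, the shadow of the Eisenstein series of weight $\frac32$ is not a multiple of $\theta^0_m$.
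\end{eg}

\subsection{Levels}\label{sec:out-lev}

Like the main theorem of \cite{DHR22}, Theorem \ref{thm:main} leaves the level of $T_g$ unspecified. An intermediate proposition of op.\ cit.\ names the group $\Gamma_0(mN)$, with a character, and we have not derived that refinement. On the other hand, if $T_g$ is holomorphic on $\HH$ then its product with a power of $\eta^{24}$ is a holomorphic modular form with integer coefficients, for a subgroup of finite index in $\SL_2(\ZZ)$. By the unbounded denominators theorem \cite{CDT25}, every such form is modular for a congruence subgroup. So in this case $T_g$ itself has congruence level.

\end{document}
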